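# Dictators, triumvirates and vetoes: strategyproof voting under quantile utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis, Frank and Roy showed that, with three alternatives, voters who judge a lottery by a quantile can escape the Gibbard–Satterthwaite theorem. They asked what happens in general. For quantiles below the median we determine exactly when a non-dictatorial, efficient and strategyproof rule exists. The escape is a new three-voter rule that is anonymous, neutral and Condorcet-consistent for any number of alternatives. We then show that it does not extend to large electorates. For every common quantile $h<1$, given enough alternatives, every efficient and strategyproof rule lets $\lfloor 1/(1-h)\rfloor+1$ voters overrule all the others. Moreover, the three-voter rule is then essentially the only nontrivial anonymous one.

## 1. Introduction

### The model

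There is a set $N$ of $n$ voters and a set $A$ of $m$ alternatives. A *ballot* is a strict ranking of $A$. A *prefix* is an initial segment of a ballot, viewed as a set. A *rule* maps each profile of ballots to a lottery $x$ on $A$.

Voter $i$ has a quantile $h_i\in[0,1)$, and we put $q_i=1-h_i$. Let $S_i$ be her shortest prefix with $x(S_i)\ge q_i$. The last element of $S_i$ is her *representative*, and she compares lotteries by their representatives. This is the model of Caragiannis, Frank and Roy [3], which builds on [8, 9].

A rule is *efficient* if its outcome is never Pareto-dominated by another lottery. It is *strategyproof* if no voter can improve her representative by misreporting. A *dictator* is a voter whose representative is always her top choice. A coalition is *decisive* if, whenever its members have the same top choice, that alternative is the representative of each member.

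### Previous results

Gibbard [5] and Satterthwaite [10] proved that every deterministic, onto, strategyproof rule with $m\ge3$ has a dictator. If strategyproofness is required for all expected-utility maximizers, only random dictatorships are unanimous and strategyproof [6]. Benoît [2] showed that such strategyproofness conflicts with near-unanimity. Lederer [7] showed that restricting the utility functions can restore near-unanimity, but in general not Condorcet-consistency when $m\ge4$.

For quantile utilities, the best results I know are those of [3], which cover $m\le3$. For $m=3$:

- Dictatorship is forced if all $h_i<1/3$. It is also forced for two voters with a common quantile in $[1/3,1/2)$.
- A non-dictatorial, efficient, strategyproof rule exists if $n\ge3$ and all $h_i\in[1/3,1/2)$.
- Simple efficient and strategyproof rules exist if all $h_i\in[1/2,2/3)$, or if all $h_i\ge2/3$.

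Open Problem 1 of [3] asks for a characterization with any number of alternatives and voters.

### New results

**Theorem A (the exact threshold).** *Let $m\ge3$ and $h_1,\dots,h_n<1/2$. A non-dictatorial, efficient, strategyproof rule exists if and only if $h_i+h_j+h_l\ge1$ for some three distinct voters.*

*For $n=3$ there is a single rule, the **triumvirate rule**, that is anonymous, neutral and Condorcet-consistent, and is efficient and strategyproof for all quantiles in $[1/3,1/2)^3$.*

In the remaining theorems all voters have the same quantile $h$. Put $q=1-h$ and $k=\lfloor1/q\rfloor$.

**Theorem B (dictators and triumvirates).** *Let $h<1/2$, and consider an efficient, strategyproof rule without a dictator.*

1. *If $m\ge7$, there are three voters, any two of whom are decisive.*
2. *If $n=3$ and $m\ge3$, the rule always gives the same representatives as the triumvirate rule.*

The main result covers every quantile. A coalition *vetoes* $V\subseteq A$ if it has ballots that ensure $x(V)<q$ whatever the other voters report.

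**Theorem C (small coalitions have a veto).** *There is an increasing function $m_0(n)=2^{O(n)}$ with the following property. Let $h\in[0,1)$ and $n\ge k+2$, and consider any efficient, strategyproof rule. For every $Z\subsetneq A$ with $|Z|\ge m_0(n)$, some coalition of at most $k+1$ voters vetoes $A\setminus Z$.*

Thus $k+1$ voters can force an otherwise unanimous electorate down to its $m_0(n)$ worst alternatives. Merging voters into blocs removes the dependence on $n$.

**Corollary.** *Let $0<\delta<1$ and $m>m_0(\lceil2(k+1)/\delta\rceil)$. For every $n\ge k+2$ and every efficient, strategyproof rule, each alternative is vetoed by a coalition of at most $\max(k+1,\delta n)$ voters.*

So for any fixed quantile and enough alternatives, no such rule for a large electorate respects even a 99% majority.

**Theorem D (anonymous rules).** *For every $h\in[0,1)$ there is $m_1(h)$ such that the following holds for all $m\ge m_1(h)$ and all $n$. An anonymous, efficient, strategyproof rule exists if and only if either $n\le k$, or $n=3$ and $1/3\le h<1/2$.*

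The case $n\le k$ is trivial, since every voter can be given her top choice.

The proofs use two outside results: the Gibbard–Satterthwaite theorem and the finite Ramsey theorem. Arguing through the outcomes a voter can obtain follows Barberà and Peleg [1]. Merging voters is also a standard device; see [11].

## 2. Tools

Throughout, $x$ is the outcome at the profile under discussion and $t_i$ is voter $i$'s top choice. We write $(a,b,c)$ for a fixed ballot beginning with $a,b,c$. We write $U+a$ and $U-a$ for adding and removing an element.

Given the other ballots, voter $i$ can *obtain* a set $U$ if some ballot of hers gives $x(U)\ge q_i$. Strategyproofness says exactly that if she can obtain a prefix $U$ of her ballot, then $S_i\subseteq U$.

**Lemma 1 (joint moves).** *Under a strategyproof rule, suppose $x(U)\ge q_i$ for all $i\in X$. If the members of $X$ switch to ballots with prefix $U$, then afterwards $x(U)\ge\min_{i\in X}q_i$.*

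*Proof.* Let them switch in order of decreasing $q_i$. Each mover can obtain $U$, so $x(U)\ge q_i$ after $i$ moves. ∎

For a common quantile this has two consequences. First, *merging* voters into blocs, each casting one common ballot, preserves strategyproofness. It clearly preserves efficiency too. Second, if all voters outside $J$ have prefix $V$ and $x(V)<q$, then the current ballots of $J$ veto $V$.

**Lemma 2 (transfer).** *Let $x$ be efficient, and suppose every $S_j$ that meets $W$ contains $a$. Then moving all probability from $W$ to $a$ changes no $S_j$. In particular, if $S_i$ meets no other $S_j$, then $S_i=\{t_i\}$.*

*Proof.* The move hurts nobody, so by efficiency it helps nobody. For the last statement take $W=S_i$ and $a=t_i$. ∎

**Lemma 3.** *Let $m\ge3$, and let $g$ map pairs of ballots to alternatives. Suppose that*

1. *no alternative is above $g(R,R')$ in both $R$ and $R'$;*
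2. *when one side switches between ballots with a common prefix $U$, whether $g\in U$ does not change.*

*Then $g$ has a dictator.*

*Proof.* Fix $R'$. Call $U$ *attainable* if $g(R,R')\in U$ for some, equivalently every, $R$ with prefix $U$. Supersets of attainable sets are attainable, and $g(R,R')$ is the last element of the shortest attainable prefix of $R$.

Let $U$ be a minimal attainable set. Choose $R$ with prefix $U$ whose top is the $R'$-best element of $U$. Then $g(R,R')$ is the $R$-last element of $U$, so condition 1 forces $|U|=1$. Hence $g(R,R')$ is always the $R$-best attainable singleton, and the first side cannot manipulate. By symmetry $g$ is strategyproof. It is onto by condition 1, so the Gibbard–Satterthwaite theorem applies. ∎

Now suppose that all $q_i>1/2$ and the rule is efficient. Then **any two of the sets $S_i$ intersect**. Say that $a$ is *elected* if it lies in every $S_i$. In that case every $S_i$ ends at $a$, since otherwise the sure outcome $a$ would be a Pareto improvement. If $S_i=\{a\}$ for one voter, then $a$ is elected.

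Let $\emptyset\ne C\subsetneq N$. Suppose $C$ casts a common ballot $R$ and $N\setminus C$ casts a common ballot $R'$. The shortest $S_i$ on one side meets the shortest on the other, so some alternative $g(R,R')$ is elected. Condition 1 of Lemma 3 holds. For a strategyproof rule, condition 2 follows from Lemma 1.

We say that $C$ *wins* if it is the dictator of $g$. By convention $N$ wins, and the empty coalition is neither winning nor decisive. Exactly one of $C$ and $N\setminus C$ wins.

## 3. Proof of Theorem A

### 3.1 The triumvirate rule

Consider voters $1,2,3$. A set $U$ is *dominated for* one of them if there is an alternative that both of the other two prefer to every element of $U$. This does not depend on her own ballot. The empty set is dominated and $A$ is not.

Let $D_i$ be the shortest prefix of voter $i$ that is undominated for her. Equivalently, it is her shortest prefix that is a Condorcet winning set [4] of the three-voter profile. Let $D_i^\circ$ be $D_i$ without its last element. The following facts hold for every permutation of the three voters.

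**(a) $D_1\cap D_2\neq\emptyset$.** Suppose not, and say voter 3's favorite element of $D_1\cup D_2$ lies in $D_2$. Voters 2 and 3 both prefer it to all of $D_1$, so $D_1$ is dominated.

**(b) $D_1^\circ\cap D_2^\circ=\emptyset$.** Suppose $c$ lies in both. Some $y$ dominates $D_1^\circ$ for voter 1. Voter 2 prefers $y$ to $c$, so $y\in D_2^\circ$. Thus voter 3 prefers an element of $D_2^\circ$ to all of $D_1^\circ$. Symmetrically, she prefers an element of $D_1^\circ$ to all of $D_2^\circ$. This is impossible.

**(c) A set that meets both $D_2$ and $D_3$ is undominated for voter 1.** An alternative dominating it would lie in $D_2^\circ\cap D_3^\circ$.

Assume $h_1,h_2,h_3<1/2$ and $h_1+h_2+h_3\ge1$. Let
$$X_3=\{x: x(D_i)\ge q_i\text{ for }i=1,2,3\}.$$
This set is nonempty. Choose weights $0\le p_i\le h_i$ summing to 1. Using (a), put mass $p_i$ on the intersection of the two sets other than $D_i$. Then $x(D_i)\ge1-p_i\ge q_i$.

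Let $x\in X_3$. A set of probability at least $q_1$ meets both $D_2$ and $D_3$. So (c) gives, for $i=1,2,3$,
$$x\in X_3\ \text{ and }\ x(U)\ge q_i\quad\Longrightarrow\quad U\text{ is undominated for }i.\tag{1}$$
In particular $S_i=D_i$. Under any rule that always selects from $X_3$, voter $i\le3$ can obtain only undominated sets, and truthful reporting gives her the shortest undominated prefix. So she cannot manipulate.

For $i=4,\dots,n$, let $D_i$ be the shortest prefix of voter $i$ that has probability at least $q_i$ under some lottery in $X_{i-1}$. Let $X_i$ consist of those lotteries. Output any member of $X_n$.

Voter $i\ge4$ cannot affect $X_{i-1}$ and gets her optimum over it, so she cannot manipulate either. Every lottery in $X_n$ has $S_i=D_i$ for all $i$, and a Pareto improvement would lie in $X_n$. So the rule is efficient. If two of the voters $1,2,3$ have top $a$, then $\{a\}$ is undominated for each of them, and $a$ is elected. So there is no dictator.

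For $n=3$, the **triumvirate rule** is:

> Pick a pair $\{i,j\}$ of voters uniformly at random, then pick an alternative uniformly from $D_i\cap D_j$.

It is anonymous and neutral. It gives $x(D_i)\ge2/3$, so it selects from $X_3$ for all quantiles in $[1/3,1/2)^3$. If $w$ is a Condorcet winner, every $D_i$ ends at or before $w$, and no two voters prefer the same alternative to $w$. So all three intersections equal $\{w\}$.

For example, the ballots $(a,d,b,c)$, $(b,d,c,a)$, $(c,a,d,b)$ give $D_1=\{a,d\}$, $D_2=\{b,d,c\}$ and $D_3=\{c,a\}$. The outcome is uniform on $\{a,c,d\}$.

### 3.2 Dictatorship below the threshold

Now suppose every three distinct voters have quantiles summing to less than 1. By the union bound, **any three of the sets $S_i$ have a common element**. In particular, some alternative is elected at every profile with at most three distinct ballots.

Suppose an efficient, strategyproof rule has no dictator. Then every voter belongs to a maximal non-decisive coalition. Let $G$ be such a coalition and put $X=N\setminus G$. Since $N$ is decisive, $X\ne\emptyset$.

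**Step 1: $X$ wins.** Start from a profile where $G$ ranks $a$ first and $a$ is not elected. No member of $G$ can obtain $\{a\}$ at such a profile. So $a$ stays unelected as members of $G$ switch, one at a time, to other ballots with top $a$. Fix a ballot $R$ with $a$ last, and treat each $l\in X$ in turn as follows.

Since $G+l$ is decisive, $b=t_l$ differs from $a$. Let all of $G$ switch to $(a,b)$. They could elect $b$ by ranking it first, so by Lemma 1 some $i\in G$ has $S_i=\{a,b\}$. Some $S_j$ misses $a$, and then $S_i\cap S_j=\{b\}$. By three-wise intersection, $b$ is elected. Hence $l$ can obtain $A-a$. Let her switch to $R$. Then $a\notin S_l$, so $a$ is still unelected.

At the end, $G$ casts a common ballot with top $a$, $X$ casts $R$, and $a$ is not elected. So $X$ wins.

**Step 2: $|X|=1$.** Otherwise split $X$ into nonempty parts $X_1,X_2$. The union of any two of the blocs $G,X_1,X_2$ wins. Give them the ballots $(a,b)$, $(b,c)$, $(c,a)$. Each bloc can elect its second choice by copying the next bloc. By Lemma 1, each bloc has a member whose $S_i$ lies within her top two. These three sets have no common element, a contradiction.

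**Step 3.** Every maximal non-decisive coalition is therefore of the form $N-d$ with $\{d\}$ winning. Voter $d$ herself lies in another one, $N-e$. So both $\{d\}$ and $\{e\}$ win. Let $e$ cast $R'=(c,b,\dots,a)$, and let all voters other than $d,e$ cast $R=(b,c,\dots,a)$.

If $d$ casts $R$, then $c$ is elected. So $d$ cannot obtain $\{b\}$.

Suppose $d$ ranks $a$ first. Had $e$ cast $R$, then $a$ would be elected, so $e$ cannot obtain $A-a$. Hence $S_e=A$ also when she casts $R'$, and the elected alternative is $a$. So $d$ can obtain $\{a\}$.

When $d$ casts $(b,a)$, we therefore have $S_d=\{b,a\}$, and $a$ is elected. But every voter prefers $b$ to $a$, contradicting efficiency. This proves Theorem A. ∎

## 4. Proof of Theorem B

From now on all voters have the same quantile.

For use in Theorem C, we prove the key step under a weaker hypothesis, analogous to Gibbard's "localized" condition [6]. A rule is *prefix-invariant* if, whenever one voter switches between two ballots with a common prefix $U$, whether $x(U)\ge q$ does not change. Strategyproof rules are prefix-invariant, and merging preserves prefix-invariance. For $q>1/2$, Lemma 3 still defines the winning coalitions of an efficient, prefix-invariant rule.

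Say that $i$ can *secure* $U$ if some ballot of hers gives $S_i\subseteq U$. Under a prefix-invariant rule, if she can secure a prefix $U$ of her ballot, then $S_i\subseteq U$. To see this, pass through a ballot having both the secured set $S_i$ and $U$ as prefixes.

**Proposition 4.** *Let $q>1/2$ and $m\ge7$. Under an efficient, prefix-invariant rule, every minimal winning coalition has at most two members.*

*Proof.* Suppose $C$ is minimal winning and $|C|\ge3$. Then $C\ne N$, because one side of every bipartition wins. Split $C$ into three nonempty blocs $1,2,3$, and let bloc $0$ be $N\setminus C$. Treat the blocs as four voters. Then $\{1,2,3\}$ wins, and by minimality so does every coalition containing $0$ and another voter.

**(W1) Each $j\in\{1,2,3\}$ can secure $\{t_0\}$, and voter 0 can secure $\{t_j\}$.**

By symmetry, it suffices to show that if 0 and 1 cast the same ballot, its top $a$ is elected. Merge these two voters and call the result 0. Now $\{0\}$, $\{0,2\}$ and $\{0,3\}$ all win.

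Suppose $a$ is not elected, say $a\notin S_2$. Let 2 move $a$ to the bottom. Still $a\notin S_2$, so 0 cannot secure $\{a\}$. Voter 3 can secure $\{a\}$ by copying 0, so her top $b$ is not $a$. Voter 0 can secure $\{b\}$ by copying 3.

Let 0 cast $(a,b)$. Then $S_0=\{a,b\}$. The set $S_2$ meets $S_0$, and voter 2 ranks $a$ last, so $b\in S_2$. Hence $b$ is elected, and 3 can secure $A-a$. If 3 now copies 2, then $a\notin S_3$. This contradicts that $\{0\}$ wins.

**(W2) If $1,2,3$ all prefer some $z$ to $a$, then 0 cannot secure $\{a\}$.**

Otherwise let 0 cast $(a,z)$, so that $S_0=\{a\}$. Let a voter $j\in\{1,2,3\}$ move $z$ to the top. The set she prefers to $a$ is unchanged, so it still has probability less than $q$. By (W1), $S_0\subseteq\{a,z\}$. Each of $S_1,S_2,S_3$ meets $S_0$ and hence contains $z$. If $z\in S_0$, then $z$ is elected and $S_j=\{z\}$, which is impossible. So still $S_0=\{a\}$.

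After three such moves, $1,2,3$ all rank $z$ first and $x(z)<q$. This persists when they switch to a common ballot with top $z$, contradicting that $\{1,2,3\}$ wins.

We now distinguish three cases. In Cases 2 and 3 voter 0 always ranks $a$ first, so by (W1) each of $S_1,S_2,S_3$ ends at or before $a$.

**Case 1: $q>2/3$.** Merge 2 and 3. Any two of the three resulting voters win. At the ballots $(a,b),(b,c),(c,a)$, each can secure her second choice. So each of the three pairs has probability at least $q$, giving $3q\le2$, a contradiction.

**Case 2: $3/5<q\le2/3$.** Voter 1 casts $(w,u,v,a)$ throughout. Put
$$P_2=(r,u,a),\quad P_2'=(r,u,v,a),\quad P_3=(r,v,a),\quad P_3'=(r,v,u,a).$$
Give voter 1 weight 2 and each other voter weight 1. The *load* of an alternative is the total weight of the voters whose $S_i$ contains it. The expected load is at least $5q>3$, so some alternative has load at least 4.

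Let 0 cast $(a,w)$ against $P_2,P_3$. Then $S_0\subseteq\{a,w\}$. Only $a$ can have load at least 4, and this requires $a\in S_1$. Also $S_2$ and $S_3$ meet $S_0$, so they contain $a$. Hence $a$ is elected, and 0 can secure $\{a\}$.

From now on let 0 cast $(a,r)$. Against $P_2,P_3$ the alternative $a$ is again elected. So 3 cannot secure $\{r,v\}$ against $P_2$, and 2 cannot secure $\{r,u\}$ against $P_3$.

Consider $P_2,P_3'$. Voters $1,2,3$ all prefer $u$ to $a$, so $S_0=\{a,r\}$ by (W1) and (W2). Since $S_1$ meets $S_0$, it contains $a$ and $u$. Also $S_3\supseteq\{r,v,u\}$. The uniform lottery on $\{a,r,u\}$ gives at least $2/3$ to each of $S_0,S_1,S_3,\{r,u\}$. By efficiency $S_2\subseteq\{r,u\}$. So 2 can secure $\{r,u\}$ against $P_3'$. Symmetrically, 3 can secure $\{r,v\}$ against $P_2'$.

At $P_2',P_3'$ we therefore have
$$S_0\subseteq\{a,r\},\quad S_1\subseteq\{w,u,v,a\},\quad S_2\subseteq\{r,u\},\quad S_3\subseteq\{r,v\}.$$
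Every load is at most 3, a contradiction.

**Case 3: $q\le3/5$.** Use seven alternatives $a,r,s,u,v,w,z$. Voter 2 casts $(u,z,a)$ and voter 3 casts $(w,v,z,a)$ throughout. For $c\in\{r,s\}$, let $y_c$ put $2/5$ on $a$ and $1/5$ on each of $c,u,v$. It gives $3/5$ to each of
$$\{a,c\},\quad\{a,u\},\quad\{a,v\},\quad\{c,u,v\}.$$

Let 1 cast $(c,u,v,z,a)$. Let 0 cast $(a,r,w)$ if $c=r$, and $(a,r,s)$ if $c=s$. By (W1), $S_0$ ends at or before $c$. So $S_2$ and $S_3$, which meet it, contain $a$. By (W2), $a$ is not elected. Hence $a\notin S_1$, and $S_1$ meets $S_0$ in $c$. Comparing with $y_c$, efficiency gives $S_1\subseteq\{c,u,v\}$. Thus:

- voter 1 can secure $\{r,u,v\}$ when 0 casts $(a,r,w)$;
- voter 1 can secure $\{s,u,v\}$ when 0 casts $(a,r,s)$.

Now let 1 cast $(s,u,v,r,a)$ and let 0 cast $(a,r,w)$. Then
$$S_0\subseteq\{a,r,w\},\quad S_1\subseteq\{s,u,v,r\},\quad S_2\subseteq\{u,z,a\},\quad S_3\subseteq\{w,v,z,a\}.$$
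Since $4q>2$, some alternative lies in three of these sets. It can only be $a$, so $a\in S_2\cap S_3$. Since $S_1$ meets $S_0$, it contains $r$, and hence also $u$ and $v$. Comparing with $y_r$ gives $S_0\subseteq\{a,r\}$.

Finally, let 0 switch to $(a,r,s)$. Then $S_0\subseteq\{a,r\}$ and $S_1\subseteq\{s,u,v\}$. These sets are disjoint, a contradiction. ∎

**Proof of Theorem B.** We first show that a winning coalition $C$ is decisive. Let $C$ cast a common ballot with top $a$, and let the others cast a common ballot with $a$ last. Then $x(A-a)<q$, so the ballots of $C$ veto $A-a$. Hence $a$ is elected whatever the others report. By Lemma 1, the same holds for all ballots of $C$ with top $a$.

There is no dictator, so no singleton wins. Hence every $N-i$ wins.

*Part 1.* By Proposition 4, the minimal winning coalitions are pairs. Being decisive, they pairwise intersect. No voter lies in all of them, since every $N-i$ wins. So they form a triangle.

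*Part 2.* Here all pairs are decisive, and $q\le2/3$ by Theorem A. We show that voter 1 can obtain every set $U$ that is undominated for her.

Let $u$ and $v$ be the favorites of voters 2 and 3 in $U$. Let $U_2$ be the set that 2 prefers to $u$, and $U_3$ the set that 3 prefers to $v$. These two sets are disjoint from each other and from $U$. Let 1 rank $u,v,t_3$ first, omitting repetitions.

Then $S_1\subseteq\{u,v,t_3\}$, which misses $U_2$. So $u\in S_2$. Since 2 can obtain $\{u\}$, we have $S_2=U_2+u$. This misses $U_3$, so $v\in S_3$. Thus $\{u,v\},S_2,S_3$ pairwise intersect, and some lottery gives each of them at least $2/3$. By efficiency $S_1\subseteq\{u,v\}\subseteq U$.

By symmetry and strategyproofness, $S_i\subseteq D_i$ for all $i$ at every profile. So $x\in X_3$, and (1) gives $S_i=D_i$. ∎

## 5. Proof of Theorem C

We will give every voter a private list of alternatives at the top of her ballot. If no small coalition has a veto, then exactly $k-1$ voters receive their private top choice. For suitably random lists, the other voters cannot change who these $k-1$ voters are. The other voters then share a probability of less than $2q$, and Proposition 4 applies to them.

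### 5.1 Two lemmas on vetoes

Throughout this section the rule is efficient and strategyproof.

**Lemma 5.** *Suppose the ballots of $J\ne N$ veto $\{z\}$, and each of them ranks $z$ above all of $W$. Then they veto $W+z$.*

*Proof.* Let the other voters rank $z$ first, followed by $W$. Every $S_j$ that meets $W$ contains $z$. Since $x(z)<q$, Lemma 2 gives $x(W+z)<q$. Now apply Lemma 1. ∎

Fix a nonempty set $T\subseteq A$ and a reference order on $A$. A *standard ballot* consists of three parts:

- a possibly empty *list* $L_i$ of distinct alternatives outside $T$;
- then the elements of $T$ in some order, called the *base*;
- then the remaining alternatives in reference order.

*Deleting* a list means replacing it by the empty list.

**Lemma 6.** *Consider a profile of standard ballots and a set $E\subseteq N$. Suppose each voter outside $E$ has a list disjoint from all other lists, and a base with the nonempty prefix $U$. Suppose $x(L_i\cup U)<q$ for some $i\notin E$. Then some lists of voters outside $E$ can be deleted so that:*

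- *$x(U)<q$, and some voter outside $E$ has an empty list;*
- *every remaining nonempty list of a voter outside $E$ has probability at least $q$.*

*At that profile, the ballots of $E$ and of the voters with nonempty lists veto $U$.*

*Proof.* While some $j\notin E$ has a nonempty list with $x(L_j\cup U)<q$, delete it. She cannot obtain $L_j\cup U$, so $x(U)<q$ afterwards. Thus the first property holds when the process stops. If nothing was deleted, it holds by hypothesis.

Each remaining $j\notin E$ with a nonempty list has $x(L_j\cup U)\ge q$. Suppose $x(L_j)<q$. Then $S_j$ contains the first element $a\in U$ of her base. Any other prefix that meets $L_j$ contains all of $T$. Moving the probability of $L_j$ to $a$ would give $U$ probability at least $q$, and so help a voter with an empty list. This contradicts Lemma 2.

The last assertion follows from Lemma 1. ∎

### 5.2 Setup

Put $\varepsilon=1/(n^2(7!)^n)$. Let $\ell$ be the least positive integer with $(1-\varepsilon/4)^{\ell-1}<\varepsilon/2$. Put
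$$M=\lceil2\ell^3/\varepsilon\rceil,\qquad m_0(n)=M+6=2^{O(n)}.$$

Choose $z\notin Z$. Let $T$ consist of $z$ and six elements of $Z$, and choose $B\subseteq Z\setminus T$ with $|B|=M$. All lists will be drawn from $B$. So every standard ballot ranks $z$ above the rest of $A\setminus Z$. By Lemma 5, it suffices to refute the following assumption.

> $(*)$ No coalition of at most $k+1$ voters vetoes $\{z\}$ with standard ballots.

Call a profile of standard ballots *admissible* if its lists are pairwise disjoint, except possibly for one pair of voters.

**Lemma 7.** *At every admissible profile, $S_i\subseteq L_i\cup T$ for all $i$.*

*Proof.* First suppose all lists are disjoint. If the claim fails, Lemma 6 with $E=\emptyset$ and $U=T$ gives at most $k$ voters who veto $T$. This contradicts $(*)$.

In general, let $E$ be the exceptional pair. If the claim fails for $e\in E$, then deleting her list leaves $x(T)<q$ at a profile with disjoint lists. We have just excluded this.

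If it fails for a voter outside $E$, apply Lemma 6 with this $E$ and $U=T$. At the resulting profile, $x(L_e\cup T)\ge q$ for $e\in E$. So at most $k-1$ lists of voters outside $E$ have probability at least $q$. Hence at most $k+1$ voters veto $T$, contradicting $(*)$. ∎

So at an admissible profile, **an element of $B$ lies in $S_i$ only if voter $i$ lists it**. This justifies the uses of Lemma 2 below.

### 5.3 Two voters rarely exclude each other

Fix two voters, called 1 and 2. Fix all bases, and fix disjoint lists of length $\ell$ for the other $n-2$ voters. Let $B'$ be the unused part of $B$. Voters 1 and 2 choose lists from $B'$, so all resulting profiles are admissible.

Say that a list $L_1$ *excludes* voter 2 if she cannot obtain $B'\setminus L_1$ against it. Define exclusion of voter 1 symmetrically. Say that the pair is *strong* if some ballots of 1 and 2, standard or not, give $x(B')\ge q$.

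**(F1)** *Suppose $L_1$ does not exclude 2. Then voter 2 gets her top with any nonempty list disjoint from $L_1$.*

Indeed, let her list all of $B'\setminus L_1$, starting with the desired top. Then $S_2$ lies in this list and meets no other $S_j$, so it is a singleton by Lemma 2. Strategyproofness extends this to every ballot with that top.

**(F2)** *Suppose the pair is strong and $c\in B'$. If voter 1 ranks $c$ first, then voter 2 can obtain $\{c\}$.*

Let both list all of $B'$, starting with $c$. Lemma 1 gives $x(B')\ge q$, and then Lemma 2 gives $x(c)\ge q$. By Lemma 1 this persists whenever both rank $c$ first.

**(F3)** *Suppose the pair is strong and $c\in L_2$. Suppose some list $L$ of voter 1 excludes 2, starts with $c$, and contains no entry that precedes $c$ in $L_2$. Then voter 1 can obtain $\{c\}$ against $L_2$.*

At $(L,L_2)$, the set $S_2$ ends at or before $c$ by (F2). It cannot end earlier, because $L$ excludes 2. The earlier entries lie in no other $S_j$. Transferring their probability to $c$ shows, by Lemma 2, that $S_1=\{c\}$.

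Let $\mathcal E_1\subseteq B^\ell$ be the set of length-$\ell$ lists from $B'$ with which 1 excludes 2. Define $\mathcal E_2$ symmetrically.

**Lemma 8.** *If the pair is strong, then $\mathcal E_1$ or $\mathcal E_2$ has density less than $\varepsilon$ in $B^\ell$.*

*Proof.* Suppose both densities are at least $\varepsilon$. Call $c\in B$

- *rich* if, for every $F\subseteq B-c$ with $|F|\le\ell+1$, some list in $\mathcal E_1$ starts with $c$ and avoids $F$;
- *frequent* if, for every such $F$, some list in $\mathcal E_2$ contains $c$ and avoids $F$.

Let $L$ be uniform in $B^\ell$, and put $\eta=\ell^2/M\le\varepsilon/(2\ell)$. The probability that $\ell-1$ random entries meet a given such $F$ is at most $\eta$.

If $c$ is not rich, it follows that $\Pr[L\in\mathcal E_1\mid L(1)=c]\le\eta$. Therefore
$$\Pr[L\in\mathcal E_1\text{ and }L(1)\text{ is rich}]\ge\varepsilon-\eta\ge\varepsilon/2.\tag{2}$$
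In particular, the rich elements have density at least $\varepsilon/2$ in $B$.

If $c$ is not frequent, then $\Pr[L\in\mathcal E_2\mid L(s)=c]\le\eta$ for every position $s$. So all entries of $L$ are frequent with probability at least $\varepsilon-\ell\eta\ge\varepsilon/2$. By the choice of $\ell$, the frequent elements have density greater than $1-\varepsilon/4$.

Thus the elements that are both rich and frequent have density at least $\varepsilon/4$. The probability that none of $L(2),\dots,L(\ell)$ is such an element is less than $\varepsilon/2$. By (2), some $L_1\in\mathcal E_1$ has a rich top $t$ and a later entry $c$ that is both rich and frequent.

Choose $L_2\in\mathcal E_2$ with $L_1\cap L_2=\{c\}$. Let $W$ be the initial segment of $L_2$ ending at $c$.

Consider the lists $(L_1,L_2)$. Since $c$ is rich, (F3) shows that 1 can obtain $\{c\}$. Since $L_2$ excludes 1, the set $S_1$ ends exactly at $c$. Transferring the probability of its earlier entries to $c$ gives $c$ probability at least $q$. By Lemma 2, $S_2\subseteq W$. So **voter 2 can obtain $W$ against $L_1$**.

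Choose $a\in B'\setminus(L_1\cup L_2)$, which is possible since $M>n\ell$. Let 2 switch to the list consisting of $a$, then $W$, then $t$. Since $t$ is rich, (F3) shows that 1 can obtain $\{t\}$, so $S_1=\{t\}$. Also $S_2\subseteq W+a$, so $S_2$ meets no other $S_j$. By Lemma 2, $S_2=\{a\}$. This contradicts that $L_1$ excludes 2. ∎

### 5.4 Fixing the $k-1$ satisfied voters

At a profile with disjoint nonempty lists, call voter $i$ *satisfied* if $S_i=\{t_i\}$. By strategyproofness, this does not depend on her own base. By Lemma 2, an unsatisfied voter has $x(L_i)<q$.

Choose $L_1,\dots,L_n$ independently and uniformly from $B^\ell$. The probability that two of the $n\ell$ entries coincide is at most $(n\ell)^2/(2M)\le1/4$.

Fix a profile of bases and a pair of voters, and condition on the other lists. Suppose all entries are distinct, the pair is strong, and both its members are unsatisfied. By (F1), each of their lists excludes the other voter. By Lemma 8 and independence, this has probability less than $\varepsilon$. The union bound over all pairs and base profiles is at most $\binom n2(7!)^n\varepsilon<1/2$.

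So we can fix disjoint lists with the following property:

> At every profile of bases, every strong pair contains a satisfied voter.

It follows that **an unsatisfied voter cannot change the set of satisfied voters by changing her base**. Indeed, suppose $i$ is unsatisfied and $d$ is satisfied. Then $\{d,i\}$ is strong, and strength does not depend on the bases of $d$ and $i$. After the change $i$ is still unsatisfied, so $d$ is still satisfied. Reversing the change gives the opposite inclusion.

Give everyone the same base $R^0$, with top $z$. Let $O$ be the set of satisfied voters. We claim that $|O|=k-1$.

Since $n>k$, some voter $i$ is unsatisfied. Her $S_i$ avoids the tops of $O$, so $|O|\le k-1$. Every unsatisfied voter has $z\in S_i$. If $|O|\le k-2$, we could put probability $q$ on $z$, on each top of $O$, and on one more voter's top. That would be a Pareto improvement, which proves the claim.

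Keep the ballots of $O$ fixed. Then $O$ is the set of satisfied voters for every choice of the other bases.

### 5.5 The residual rule

Put $\kappa=1-(k-1)q$, so that $q\le\kappa<2q$. Given bases for $N\setminus O$, modify the outcome $x$ as follows.

1. Set aside probability $q$ on the top of each member of $O$.
2. For each $i\notin O$, move the probability of $L_i$ to the first element of her base.
3. Move all other probability outside $T$ to $z$.

This leaves a measure $y$ on $T$ of total mass $\kappa$. The modification hurts nobody, so it changes no $S_i$. Hence, for $i\notin O$ and every prefix $U$ of her base,
$$y(U)\ge q\iff x(L_i\cup U)\ge q.\tag{3}$$

Regard $y/\kappa$ as the outcome of a rule with voters $N\setminus O$, alternatives $T$, and threshold $q/\kappa\in(1/2,1]$. By (3) and strategyproofness of the original rule, this rule is prefix-invariant. It is also efficient. A Pareto improvement on $y$, together with the probability set aside, would be a Pareto improvement on $x$.

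By Proposition 4, the residual rule has a winning coalition $C$ with $|C|\le2$. Give $C$ a common base with top $z'\ne z$, and leave everyone else at $R^0$. Then $y(z')\ge q$, so $y(z)<q$. Since $n\ge k+2$, there is a voter $i\notin O\cup C$. By (3), $x(L_i+z)<q$.

Apply Lemma 6 with $E=C$ and $U=\{z\}$. The resulting profile is admissible and has a voter with an empty list, so $x(T)\ge q$ by Lemma 7. Hence at most $k-1$ nonempty lists remain outside $C$. So at most $k+1$ voters veto $\{z\}$, contradicting $(*)$. This proves Theorem C. ∎

**Proof of the Corollary.** Put $n_0=\lceil2(k+1)/\delta\rceil$. If $n\le n_0$, apply Theorem C directly. Otherwise merge the voters into $n_0$ blocs of size at most $2n/n_0$, and apply it to the merged rule. Any $k+1$ blocs contain at most $\delta n$ voters. ∎

## 6. Proof of Theorem D

If $n\le k$, the uniform random dictatorship gives every voter her top choice as representative. If $n=3$ and $1/3\le h<1/2$, use the triumvirate rule.

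Conversely, consider an anonymous, efficient, strategyproof rule with $n>k$.

Suppose $k=1$ and $m\ge7$. Decisive coalitions intersect, so anonymity rules out a dictator. By Theorem B and anonymity, $n\ge3$ and every pair is decisive. Hence $n=3$, and Theorem A gives $h\ge1/3$.

Now suppose $k\ge2$. We derive a contradiction for large $m$.

**Reduction to boundedly many voters.** If $n>2k+1$, write $n=(k+1)s+b$ with $s\ge1$ and $k+1\le b\le2k+1$. Merge the voters into $k+1$ blocs of size $s$ and $b$ singletons. Otherwise do not merge. Either way we have voters $1,\dots,\nu$ with $\nu\le3k+2$. They form at most two *classes* of consecutive voters, each of size at least $k+1$. The rule is invariant under permutations within each class.

**Ramsey step.** Use standard ballots with $T=\{z\}$. A *configuration* assigns pairwise disjoint lists of length at most 2. Its *type* records the length of each voter's list and the relative reference order of all entries. The number of types is bounded in terms of $k$.

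Ramsey's theorem states that every coloring of the $r$-subsets of a sufficiently large set, with a fixed number of colors, is constant on the $r$-subsets of some set of prescribed size. Apply it once for each type. For $m\ge m_1(h)$, we obtain alternatives other than $z$, labelled $1,\dots,4\nu+3$ in reference order, with the following property. For configurations drawn from them, the type determines whether $x(z)\ge q$ and which voters get their top.

**Claim.** *If a configuration uses only even labels, then $S_i\subseteq L_i+z$ for all $i$.*

Otherwise Lemma 6, with $E=\emptyset$, gives such a configuration with $x(z)<q$ in which the set $J$ of voters with nonempty lists has size at most $k$. By efficiency, $J\ne\emptyset$. Choose $j\in J$ and $j'\notin J$ in the same class. Obtain $L'$ by adding 1 to each entry of $L_j$.

Replacing $L_j$ by $L'$ preserves the type. By symmetry within the class, $J-j+j'$ therefore also vetoes $\{z\}$, with $j'$ using $L'$.

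Now let all of $J+j'$ use their lists at once, with all other lists empty. Lemma 5, applied to the two coalitions, gives $x(L'+z)<q$ and $x(L_j+z)<q$. So every voter outside $J-j$ has a representative worse than $z$. Putting probability $q$ on $z$ and on each top of $J-j$ is then a Pareto improvement. This proves the claim.

**The contradiction.** Give voter $i$ the one-entry list $(4i)$. Some voter $d$ gets her top. Otherwise all representatives equal $z$, and putting probability $q$ on both $z$ and $t_1$ would be a Pareto improvement.

Take any label $t\equiv2\pmod4$, and let $d$ switch to the list $(t,4d)$. By strategyproofness $S_d\subseteq\{t,4d\}$, and by the claim $S_d$ meets no other $S_i$. So she gets $t$, by Lemma 2. She then also gets $t$ with the list $(t)$.

By choosing $t$, she can put her top at any rank among the tops of her class, without crossing the other class. Permuting her class restores the original type. Hence every member of her class gets her top in the original configuration. This requires probability at least $(k+1)q>1$, a contradiction. ∎

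## 7. Sharpness and what remains open

**The size $k+1$ is within one of optimal for every quantile.** No $k-1$ voters can veto an alternative $z$. If the others rank $z$ first, there are at most $k$ distinct tops, and efficiency gives everyone her top. For $1/3\le h<1/2$, the rule of Section 3.1 shows that $k+1=2$ voters are needed.

**The number of alternatives must grow with $k$.** If $m\le k$, the constant uniform lottery is efficient and strategyproof, and nobody can veto anything.

**The veto in Theorem C cannot be replaced by a dictator, even for $h\ge1/2$.** Let $n=4$, $m\ge4$ and $2/3\le h<3/4$. Let the bit $b_i$ record whether voter $i$'s last two alternatives are in reference order. If there are at most three distinct tops, randomize uniformly over them. Otherwise ignore one voter and randomize uniformly over the other three tops. The ignored voter is:

- voter 1 if $(b_2,b_3)=(0,1)$;
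- voter 2 if $(b_3,b_1)=(0,1)$;
- voter 3 if $(b_1,b_2)=(0,1)$;
- voter 4 if $b_1=b_2=b_3$.

Exactly one case applies. An ignored voter cannot change the lottery, and every other voter gets her top, so the rule is strategyproof. It is efficient because $1-3q<q$. Every voter is sometimes ignored, so there is no dictator.

**Open questions.** These results do not cover every case of Open Problem 1 of [3]. Theorems B–D assume a common quantile, and I do not know their analogues for arbitrary quantile vectors. Theorem B leaves $m\in\{4,5,6\}$ open when $n\ge4$, and for $n\ge4$ it identifies the decisive voters without determining every outcome. I also do not know whether $m_0$ in Theorem C can be made independent of $n$ while keeping the coalition size $k+1$.
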